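\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kl}{\K_{(\lambda,\geq\kappa)}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\leu}{\leq^u}
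\newcommand{\rest}{\upharpoonright}

\title[Limit models and splitting by points]{Long limit models are isomorphic assuming only non-splitting by points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the uniqueness of long limit models does not require an independence relation with unique extensions. It is enough that non-forking types do not split by single elements.

\smallskip\noindent\textbf{Theorem.} Let $\K$ be an AEC stable in $\lambda\geq\LS(\K)$, with amalgamation in $\K_\lambda$, and let $\kappa\leq\lambda$ be regular. Suppose some independence relation on the $(\lambda,\geq\kappa)$-limit models has pointwise non-splitting, universal locality and $(\geq\kappa)$-local character. Then any two $(\lambda,\geq\kappa)$-limit models over a model $M$ are isomorphic over $M$.

\smallskip
This contains Beard's theorem on splitting-like relations. Unlike that theorem, it reaches cofinalities below the local character cardinal of splitting: in an example it applies with $\kappa=\aleph_0$, while that cardinal is any prescribed successor $\chi^+$ with $\lambda^\chi=\lambda$. When types are local, we determine exactly which cofinalities admit the array of models that witnesses the isomorphism.
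\end{abstract}

\maketitle

\section{Introduction}

A $(\lambda,\delta)$-limit model over $M$ is the union of a chain of length $\delta$ in $\K_\lambda$ that starts at $M$ and in which each model is universal over the one before. Such models stand in for saturated models in abstract elementary classes (AECs). The basic question about them is when limits of different cofinalities are isomorphic.

The question goes back to Shelah and Villaveces \cite{SV}. For superstable classes with symmetry it was settled in \cite{GVV,Va}. Boney and VanDieren \cite{BV} treated strictly stable classes in which non-splitting is continuous and symmetric. Beard and Mazari-Armida \cite{BM} worked instead with an abstract forking-like relation. Beard \cite{Be} unified these results. He proved that $(\lambda,\geq\kappa)$-limit models are unique given a relation with weak uniqueness, weak extension, universal continuity*, $(\geq\kappa)$-local character and weak non-forking amalgamation.

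All of these theorems stop at the same place. Let $\kappa^*$ be the local character cardinal of splitting. Beard's hypotheses force $\kappa\geq\kappa^*$ (Lemma \ref{compare}). This was expected to be optimal: \cite[Conjecture 1.1]{BV} predicts that $\kappa^*$ is the least cofinality whose limit model is isomorphic to the longest one. Short limit models are shown to be non-isomorphic in \cite[\S4]{BM} under $\aleph_0$-tameness, and the need for tameness is left open there.

Our goal is to get below $\kappa^*$. Splitting compares a type on two isomorphic \emph{submodels}. We show that only splitting by two \emph{elements} matters.

\begin{mainthm}
Let $\K$ be an AEC stable in $\lambda\geq\LS(\K)$, with amalgamation in $\K_\lambda$, and let $\kappa\leq\lambda$ be regular. Suppose there is an independence relation on $\Kl$ with pointwise non-splitting, universal locality and $(\geq\kappa)$-local character. Then any two $(\lambda,\geq\kappa)$-limit models over a model $M\in\K_\lambda$ are isomorphic over $M$. If $\K_\lambda$ has joint embedding, any two $(\lambda,\geq\kappa)$-limit models are isomorphic.
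\end{mainthm}

Pointwise non-splitting follows from weak uniqueness and weak extension, and universal locality is one half of universal continuity*. No uniqueness, extension, symmetry or non-forking amalgamation is assumed.

The range of cofinalities really is larger. Whenever $\chi$ is infinite and $\lambda^\chi=\lambda$, Theorem \ref{example} gives a class in which our theorem applies with $\kappa=\aleph_0$, although $\kappa^*=\chi^+$. That class also satisfies every hypothesis of the non-isomorphism theorem of \cite{BM} except tameness. So tameness cannot be omitted there, and the value predicted in \cite{BV} can be wrong even when non-splitting is continuous.

When types are local we identify the cardinal $\kappa_1\leq\kappa^*$ that takes the place of $\kappa^*$ (Theorem \ref{threshold}). It is the exact threshold for the existence of the two-dimensional array used in uniqueness proofs. Under a witness property for pairs, it is also the exact threshold for isomorphism. We do not characterise isomorphism without these extra assumptions. Nor do we know whether locality can be dropped from Theorem \ref{main} if non-forking amalgamation is kept.

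Towers and full towers are due to \cite{SV}, and the array is in the spirit of \cite[II.4.8]{Sh09}. Adding an element low in a tower is a step in \cite{Va,BV,Be}. The new point is that this can be done while the type of the element keeps splitting. We do not need reduced towers. The tree arguments are of the kind used in \cite{Sh99,SV}, and the proof of symmetry starts from the order property, as in \cite{VV}. The example uses torsors in the manner of Hart and Shelah \cite{HS}.

Section \ref{prelim} gives the background, Section \ref{result} proves the main theorem, and Section \ref{apps} contains the applications and the example.

\section{Preliminaries}\label{prelim}

Until Subsection \ref{exsec}, $\K$ is an AEC stable in $\lambda\geq\LS(\K)$, and $\K_\lambda$ has amalgamation (AP). A \emph{model} is a member of $\K_\lambda$ unless we say otherwise. We write $\leq$ for $\leq_\K$, JEP for joint embedding and NMM for no maximal models.

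\subsection{Limit models}

We write $M\leu N$ if $N$ is universal over $M$. By AP, $M'\leq M\leu N\leq N'$ implies $M'\leu N'$. A \emph{universal chain} is an increasing sequence of models $\langle M_i:i<\delta\rangle$ with $M_i\leu M_{i+1}$. It need not be continuous. We put $M_{<\gamma}=\bigcup_{i<\gamma}M_i$.

For limit $\delta<\lambda^+$, the model $M_{<\delta}$ is a \emph{$(\lambda,\delta)$-limit model} over $M_0$, and hence over every model below $M_0$. The class of such models with $\cf(\delta)\geq\kappa$ is $\Kl$.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item (\cite[II.1.16]{Sh09}, \cite{GV}) If $\langle M_i:i<\lambda\rangle$ is increasing and each $M_{i+1}$ realises all types over $M_i$, then $M_0\leu M_{<\lambda}$. In particular, universal extensions exist.
\item (\cite[1.3.6]{SV}) Two limit models over $M$ whose lengths have the same cofinality are isomorphic over $M$. Under JEP, limit models of the same cofinality over different bases are isomorphic.
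\end{enumerate}
\end{fact}

If $M\leu N$, any universal chain of length $<\lambda^+$ starting at $M$ can be embedded in $N$ over $M$. In particular there is $L\in\Kl$ with $M\leu L\leu N$. We call this \emph{interpolation}.

A type $p\in\gS(N)$ \emph{splits} over $M\leq N$ if there are models $N_1,N_2$ between $M$ and $N$ and $f:N_1\cong_M N_2$ with $f(p\rest N_1)\neq p\rest N_2$. Let $\kappa^*$ be the least regular $\kappa\leq\lambda$, if there is one, with the following property: for each regular $\theta\in[\kappa,\lambda]$, every type over the union of a universal chain of length $\theta$ does not split over some member of the chain.

\subsection{Independence relations}

Independence relations are as in \cite{Be}. We use only the resulting notion ``$p\in\gS(N)$ does not fork over $M$'', for $M\leq N$ in $\Kl$. It is invariant under isomorphisms. It is preserved by restricting $p$ to a smaller model above $M$, and by enlarging $M$ inside $N$.

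\begin{definition}\label{props}
In the following, $M_0,M,N,N'$ and the members of chains lie in $\Kl$. An independence relation has:
\begin{enumerate}
\item \emph{Pointwise non-splitting} if the following holds. Suppose $M_0\leu M\leq N\leq N'$, $\gtp(c/N,N')$ does not fork over $M_0$, and $a,a'\in N$ have the same type over $M$. Then $\gtp(ca/M,N')=\gtp(ca'/M,N')$.
\item \emph{Universal locality} if the following holds for every universal chain $\langle M_i:i<\delta\rangle$ of limit length $\delta<\lambda^+$. Suppose $p,q\in\gS(M_{<\delta})$, and for all $i$ the types $p\rest M_i$ and $q\rest M_i$ are equal and do not fork over $M_0$. Then $p=q$.
\item \emph{$(\geq\kappa)$-local character} if, for every such chain with $\cf(\delta)\geq\kappa$, each $p\in\gS(M_{<\delta})$ does not fork over some $M_i$.
\item \emph{Weak uniqueness} if, for $M_0\leu M\leq N$, two types over $N$ that do not fork over $M_0$ and agree on $M$ are equal.
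\item \emph{Weak extension} if, for $M_0\leu M\leq N$, a type over $M$ that does not fork over $M_0$ extends to one over $N$ that does not fork over $M_0$.
\end{enumerate}
\end{definition}

Universal continuity* in \cite{Be} asks that such restrictions $p\rest M_i$ have exactly one common extension to $M_{<\delta}$. So it implies (2). Properties (4) and (5) are included only for comparison.

\subsection{Global types}\label{globalsec}

Fix a model with no maximal extension in $\K_\lambda$, and let $\C$ be the union of a continuous universal chain of length $\lambda^+$ starting from it. The usual back and forth arguments give the following, for every model $N\leq\C$.
\begin{itemize}
\item Every $\K$-embedding of $N$ into $\C$ extends to an automorphism of $\C$.
\item Every extension of $N$ of size at most $\lambda^+$ embeds in $\C$ over $N$.
\item The union of any continuous universal chain of length $\lambda^+$ starting at $N$ is isomorphic to $\C$ over $N$.
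\end{itemize}
We work inside $\C$. For $|X|\leq\lambda$, write $\bar a\equiv_X\bar b$ if some element of $\Aut(\C/X)$ sends $\bar a$ to $\bar b$. Over a model this is equality of Galois types.

A \emph{global type} $\p$ is a coherent family of types $\p|N\in\gS(N)$, for $N\leq\C$ a model, that is fixed by $\Aut(\C/B)$ for some model $B$. We then say $\p$ is \emph{based on} $B$, and so also on any larger model. For a set $X$, we write $c\models\p|X$ if $c\equiv_X d$ for some, equivalently any, $d$ realising $\p|N$ with $X\subseteq N$. If $\p$ is based on $B\leq N$, then $\p|N$ does not split over $B$.

\begin{lemma}\label{global}
Let $B\leu N$. If $p\in\gS(N)$ does not split over $B$, then $p=\p|N$ for some $\p$ based on $B$. A global type based on $B$ is determined by its restriction to $N$. Hence at most $\lambda$ global types are based on $B$.
\end{lemma}

\begin{proof}
Given a model $N'\geq B$, choose $g\in\Aut(\C/B)$ with $g[N']\leq N$. Any $\p$ based on $B$ satisfies $\p|N'=g^{-1}(\p|g[N'])$, which gives uniqueness. For existence, put $\p|N'=g^{-1}(p\rest g[N'])$. By non-splitting this does not depend on $g$, so the family is coherent and invariant.
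\end{proof}

\section{Main result}\label{result}

\begin{theorem}\label{main}
Let $\kappa\leq\lambda$ be regular. Suppose there is an independence relation on $\Kl$ with pointwise non-splitting, universal locality and $(\geq\kappa)$-local character. Then any two $(\lambda,\geq\kappa)$-limit models over a model $M$ are isomorphic over $M$. If $\K_\lambda$ has JEP, any two $(\lambda,\geq\kappa)$-limit models are isomorphic.
\end{theorem}

\subsection{An outline of the proof}

\begin{definition}
For regular $\theta,\mu\leq\lambda$, a \emph{$(\theta,\mu)$-array} is a family of models $\langle M_i^j:i<\theta,\ j<\mu\rangle$, increasing in both indices, such that:
\begin{itemize}
\item each $\langle M_i^j:i<\theta\rangle$ is a universal chain;
\item the columns $C_i=\bigcup_jM_i^j$ form a universal chain;
\item the rows $R^j=\bigcup_iM_i^j$ form a universal chain.
\end{itemize}
\end{definition}

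The union of an array is both a $(\lambda,\theta)$-limit and a $(\lambda,\mu)$-limit model over $M_0^0$. We build arrays for one large $\mu$ and every regular $\theta\in[\kappa,\lambda]$.

The two directions are handled by different notions of independence. Global types have local character at $\mu$, and they make the columns universal. The given relation has local character at $\theta$, and it makes the rows universal. Until Subsection \ref{proofsec} we assume only the following.

\begin{hypothesis}\label{cont}
Suppose $\langle M_i:i<\delta\rangle$ is a universal chain of limit length $\delta<\lambda^+$, $\p$ is based on $M_0$, and $c\models\p|M_i$ for all $i$. Then $c\models\p|M_{<\delta}$.
\end{hypothesis}

\subsection{Local character for global types}

Let $\mu_0$ be the least cardinal with $\lambda^{\mu_0}>\lambda$. It is regular, $\mu_0\leq\lambda$, and $\lambda^{<\mu_0}=\lambda$. Call two types \emph{contradictory} if they have no common realisation.

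\begin{lemma}\label{tree}
Let $\sigma$ be infinite and $\nu^{<\sigma}\leq\lambda<\nu^\sigma$. Let $\langle M_i:i<\sigma\rangle$ be increasing and $c\in\C$. It is impossible that for every $i<\sigma$ there are $h_{i,\alpha}\in\Aut(\C/M_i)$, $\alpha<\nu$, for which the types $h_{i,\alpha}(\gtp(c/M_{i+1}))$ are pairwise contradictory.
\end{lemma}

\begin{proof}
Suppose otherwise. Define automorphisms $g_\eta$ for $\eta\in{}^{\leq\sigma}\nu$ so that $g_\eta$ agrees with $g_{\eta\rest i}$ on $M_i$ for all $i$ below the length of $\eta$. For $\eta$ of length $i$, put $g_{\eta^\frown\alpha}=g_\eta h_{i,\alpha}$. At limits, extend the union of the restrictions to an automorphism.

Let $D$ be a model containing $g_\eta[M_i]$ for all $i<\sigma$ and $\eta\in{}^i\nu$. If two branches $\eta,\eta'\in{}^\sigma\nu$ first differ at $i$, then $g_\eta(c)$ and $g_{\eta'}(c)$ realise contradictory types over submodels of $D$. So $|\gS(D)|>\lambda$, contrary to stability.
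\end{proof}

\begin{lemma}\label{lc}
Let $\mu\in[\mu_0,\lambda]$ be regular, $\langle M_i:i<\mu\rangle$ a universal chain, and $c\in\C$. Then $c\models\p|M_{<\mu}$ for some $\p$ based on some $M_i$.
\end{lemma}

\begin{proof}
We begin with two observations.

(a) \emph{If $M\leu N$, there are $M\leq B\leu D\leq N$ and $\p$ based on $B$ with $c\models\p|D$.} Let $\sigma$ be least with $2^\sigma>\lambda$, and interpolate a universal chain $\langle L_i:i<\sigma\rangle$. If $\gtp(c/L_{i+1})$ splits over $L_i$, it contradicts its image under an automorphism extending the witness. By Lemma \ref{tree} with $\nu=2$, this cannot happen for every $i$. Now apply Lemma \ref{global}.

(b) \emph{If $\p$ has at most $\lambda$ conjugates under $\Aut(\C/M)$ and $M\leu M'$, then $\p$ is based on $M'$.} Choose a model on which the conjugates have distinct restrictions. The set of conjugates is invariant, so we may move this model into $M'$ over $M$. An automorphism fixing $M'$ then fixes each conjugate.

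By interpolation and (a), choose
\[M_i\leu M_i'\leq B_i\leu D_i\leq M_{i+1}\]
and $\p_i$ based on $B_i$ with $c\models\p_i|D_i$. Suppose that for some $i$, every $\p_j$ with $j>i$ is based on $M_i'$. These types agree with $\p_i$ on $D_i$, so they equal $\p_i$ by Lemma \ref{global}. Hypothesis \ref{cont} then gives $c\models\p_i|M_{<\mu}$, as required.

Otherwise, by (b), for every $i$ there are $j>i$ and $h_\alpha\in\Aut(\C/M_i)$, $\alpha<\lambda$, with the types $h_\alpha\p_j$ distinct. Let $D$ be a model on which they are distinct. Choose $k_\alpha\in\Aut(\C/B_j)$ with $k_\alpha h_\alpha^{-1}[D]\leq D_j$, and put $h'_\alpha=h_\alpha k_\alpha^{-1}$. Then $h'_\alpha$ fixes $M_i$, and $h'_\alpha(\gtp(c/M_{j+1}))$ restricts on $D$ to $(h_\alpha\p_j)|D$. So these $\lambda$ types are pairwise contradictory. A sufficiently sparse subchain of length $\mu_0$ now violates Lemma \ref{tree} with $\nu=\lambda$.
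\end{proof}

\subsection{Symmetry}

\begin{lemma}\label{sym}
Let $\p,\q$ be based on $B$. If $a\models\p|B$ and $b\models\q|Ba$, then $a\models\p|Bb$.
\end{lemma}

\begin{proof}
The pairs $(a,b)$ as in the hypothesis form a single Galois type $t$ over $B$. The pairs with $b\models\q|B$ and $a\models\p|Bb$ form a single type $s$. We show $s=t$.

A \emph{copy} is a structure isomorphic to $\C$ over $B$. Everything above applies in any copy.

\emph{Claim.} If $\rr$ is a global type of a copy $\D$, there are a copy $\D'\geq\D$ and $c\in\D'$ realising $\rr|N$ for every model $N\leq\D$.

Let $\rr$ be based on $D_0\geq B$ and take $c\models\rr|D_0$. We build a continuous universal chain $\langle D_\alpha:\alpha<\lambda^+\rangle$ in $\D$ with $c\models\rr|D_\alpha$. At a successor, take any universal extension of $D_\alpha$ and a realisation of $\rr$ over it, and move that realisation to $c$ over $D_\alpha$. At limits use Hypothesis \ref{cont}. There is an isomorphism $j$ over $D_0$ from $\D$ onto the union of the chain. By invariance, $j$ carries each $\rr|N$ to $\rr|j[N]$. Renaming so that $j$ is an inclusion proves the claim.

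In $\C_0=\C$, choose $a_\alpha,b_\alpha$ for $\alpha<\lambda^+$ realising $\p$ and $\q$ respectively over $B\cup\{a_\beta,b_\beta:\beta<\alpha\}$. Then $(a_\alpha,b_\beta)$ has type $t$ if $\alpha<\beta$, and type $s$ if $\beta<\alpha$.

We construct an increasing chain of copies $\langle\C_\xi:\xi\leq\mu_0\rangle$ and a continuous universal chain of models $M_\xi\leq\C_\xi$ with $M_0=B$. We also choose $\beta_\xi<\lambda^+$ and $c_\xi$ so that
\[b_{\beta_\xi},c_\xi\in M_{\xi+1},\qquad b_{\beta_\xi}\equiv_{M_\xi}c_\xi,\qquad \gtp(a_\alpha c_\xi/B)=t\ \text{ for all }\alpha<\lambda^+.\]
At a limit, the union of the earlier copies has size $\lambda^+$, so it extends to a copy.

Given $\C_\xi$, write it as the union of a continuous universal chain $\langle D_\beta:\beta<\lambda^+\rangle$ with $D_0=M_\xi$. When $\cf(\beta)=\mu_0$, Lemma \ref{lc} gives a global type $\rr_\beta$, based on some $D_\gamma$ with $\gamma<\beta$, such that $b_\beta\models\rr_\beta|D_\beta$. By Fodor's lemma and Lemma \ref{global}, $\rr_\beta$ takes a constant value $\rr$ on a stationary set $S$. Pick $\beta_\xi\in S$, and let $\C_{\xi+1}$ and $c_\xi$ be given by the Claim for $\rr$.

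Then $c_\xi$ and $b_\beta$ have the same type over $D_\beta$ for every $\beta\in S$. Taking $\beta=\beta_\xi$ gives the second requirement. Taking $\beta>\alpha$ with $a_\alpha\in D_\beta$ gives the third. Let $M_{\xi+1}$ be universal over $M_\xi$ and contain $b_{\beta_\xi}$ and $c_\xi$.

Finally, work in $\C_{\mu_0}$ and take $\alpha$ above every $\beta_\xi$. By Lemma \ref{lc}, $a_\alpha$ realises over $M_{\mu_0}$ a global type based on some $M_\xi$. Let $g$ be an automorphism fixing $M_\xi$ and sending $b_{\beta_\xi}$ to $c_\xi$. Both $g(a_\alpha)$ and $a_\alpha$ realise that global type over $M_\xi c_\xi$. Hence $a_\alpha b_{\beta_\xi}\equiv_B a_\alpha c_\xi$, that is, $s=t$.
\end{proof}

\begin{corollary}\label{inside}
If $A\leu N$, $\p$ is based on $A$, and $c\in\C$, then some $a'\in N$ realises $\p|Ac$.
\end{corollary}

\begin{proof}
Interpolate a universal chain $\langle B_j:j<\mu_0\rangle$ with $B_0=A$. By Lemma \ref{lc}, $c\models\q|B_{<\mu_0}$ for some $\q$ based on some $B_j$. Take $a'\in B_{j+1}$ realising $\p|B_j$. Then $c\models\q|B_ja'$, so $a'\models\p|B_jc$ by Lemma \ref{sym}.
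\end{proof}

\subsection{Towers}

The next definition isolates what we need from the cofinality $\theta$. It allows $\gtp(c/A_{i+1})$ to split over $A_i$ for every $i$.

\begin{definition}
Let $\langle A_i:i<\alpha\rangle$ be a universal chain of limit length $\alpha<\lambda^+$. An element $c$ \emph{settles} on the chain at $k<\alpha$ if:
\begin{enumerate}
\item[(S1)] whenever $k\leq i<\alpha$, $\p$ is based on $A_i$, and $a\in A_{i+1}$ realises $\p|A_i$, we have $a\models\p|A_ic$;
\item[(S2)] whenever $\gamma\in(k,\alpha]$ is a limit and $c'\equiv_{A_i}c$ for all $i<\gamma$, we have $c'\equiv_{A_{<\gamma}}c$.
\end{enumerate}
\end{definition}

Fix a regular $\mu\in[\mu_0,\lambda]$ and a limit ordinal $\alpha<\lambda^+$.

\begin{definition}
A \emph{tower} $\T$ consists of an increasing sequence of models $\langle A_i:i<\alpha\rangle$ and, for some indices $i$, a \emph{mark} $(a_i,\p_i)$. Here $\p_i$ is based on $A_i$, and $a_i\in A_{i+1}$ realises $\p_i|A_i$. The \emph{top} of $\T$ is $A_{<\alpha}$.

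The tower is \emph{strong} if the $A_i$ are $(\lambda,\mu)$-limit models forming a universal chain. We write $\T\lhd\T'$ if $A_i\leu A'_i$ for all $i$ and every mark of $\T$ is a mark of $\T'$.
\end{definition}

The relation $\lhd$ is transitive. By Hypothesis \ref{cont}, the levelwise union of a $\lhd$-chain of limit length $<\lambda^+$ is a tower extending all its members.

\begin{lemma}\label{extend}
Every tower $\T$ has a strong extension $\T'\rhd\T$ with the same marks. If $\T$ is strong and $c$ settles on it at $k$, we can also arrange $c\in A'_k$.
\end{lemma}

\begin{proof}
For the first assertion, take $c$ arbitrary, put $k=\alpha$, and ignore the last sentence of this proof. We choose automorphisms $g_i$ for $i\leq\alpha$ and models $N_i$ for $i<\alpha$ such that:
\begin{enumerate}
\item $g_j$ agrees with $g_i$ on $A_i$ for $i<j$, and $g_j(c)=g_k(c)$ for $j\geq k$;
\item $N_i$ is a $(\lambda,\mu)$-limit over a model containing $g_i[A_i]$, $g_i(c)$ and all earlier $N_r$;
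\item if $i$ is marked, then $g_{i+1}(a_i)\models(g_i\p_i)|N_i$.
\end{enumerate}
Let $g_0$ be the identity. Once $g_i$ is known, choose any $N_i$ satisfying (2).

If $i$ is unmarked, let $g_{i+1}=g_i$. If it is marked, let $X=A_i$ when $i<k$, and $X=A_i\cup\{c\}$ when $i\geq k$. In both cases $a_i\models\p_i|X$, using (S1) in the second. So some $h\in\Aut(\C/X)$ sends $a_i$ to a realisation of $\p_i|g_i^{-1}[N_i]$. Put $g_{i+1}=g_ih$.

At a limit $\gamma\leq\alpha$, let $g$ be an automorphism extending $\bigcup_{i<\gamma}g_i\rest A_i$. If $\gamma\leq k$, put $g_\gamma=g$. Otherwise let $c'=g^{-1}g_k(c)$. For $k\leq i<\gamma$, the map $g^{-1}g_i$ fixes $A_i$ and sends $c$ to $c'$. By (S2), some $h\in\Aut(\C/A_{<\gamma})$ sends $c$ to $c'$. Put $g_\gamma=gh$.

Now let $A_i'=g_\alpha^{-1}[N_i]$. These are $(\lambda,\mu)$-limit models forming a universal chain, and $A_i\leu A'_i$. For marked $i$ we have $g_\alpha(a_i)=g_{i+1}(a_i)$. Also $g_\alpha\p_i=g_i\p_i$, because $g_\alpha$ and $g_i$ agree on $A_i$. So (3) gives $a_i\models\p_i|A'_i$. Finally $g_\alpha(c)=g_k(c)\in N_k$, so $c\in A_k'$.
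\end{proof}

\begin{proposition}\label{array}
Let $\theta\leq\lambda$ and $\mu\in[\mu_0,\lambda]$ be regular. Suppose every element settles on every universal chain of $(\lambda,\mu)$-limit models whose length is less than $\lambda^+$ and has cofinality $\theta$. Then for every model $M\leq\C$ there is a $(\theta,\mu)$-array with $M\leq M_0^0$.
\end{proposition}

\begin{proof}
Index towers by the triples $(s,j,\zeta)\in(\lambda\cdot\theta)\times\mu\times\lambda$, ordered lexicographically. This is a well ordering of size $\lambda$ and cofinality $\theta$.

Every tower has a strong extension, with the same marks, whose top is universal over the old top. Indeed, enumerate a universal extension of the old top in length $\lambda$. Add its elements one at a time, first passing to a strong tower and then using the second part of Lemma \ref{extend}. Take unions at limits, and finish with a strong extension.

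We build a $\lhd$-chain of strong towers $\T^j$, $j<\mu$, with levels $A^j_i$. The marks of $\T^j$ will be at indices whose middle coordinate is less than $j$. Let $\T^0$ have no marks and have $M$ below its first level. At a limit $j$, take a strong extension of the union.

Given $\T^j$, for each $s$ list the global types based on $A^j_{(s,0,0)}$ as $\langle\p_{(s,j,\zeta)}:\zeta<\lambda\rangle$, allowing repetitions. For $i=(s,j,\zeta)$, choose $a_i\in A^j_{i+1}$ realising $\p_i|A^j_i$. Add these marks. Let $\T^{j+1}$ be a strong extension of the resulting tower whose top is universal over the top of $\T^j$.

Let $\T^\mu$ be the union, and write $L_s=A^\mu_{(s,0,0)}$. By Lemma \ref{lc}, each $p\in\gS(L_s)$ is the restriction of a global type based on some $A^j_{(s,0,0)}$. That global type is $\p_i$ for some $i=(s,j,\zeta)$. Since $\T^\mu$ is a tower, $a_i\in L_{s+1}$ realises $p$. So $L_s\leu L_{s+\lambda}$ by Fact \ref{basic}(1).

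For $i<\theta$ and $j<\mu$, put $M_i^j=A^j_{(\lambda\cdot i,0,0)}$. The columns are the models $L_{\lambda\cdot i}$ and the rows are the tops of the $\T^j$, so this is an array.
\end{proof}

\subsection{The main theorem}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $M$ has an extension that is maximal in $\K_\lambda$. Then every universal extension of $M$ is isomorphic to it over $M$, and we are done. Otherwise build $\C$ over $M$.

\emph{Step 1: if $\p$ is based on $B$, and $B\leu M_0\leq N$ with $M_0,N\in\Kl$, then $\p|N$ does not fork over $M_0$.}
Let $L$ be the union of a universal chain $\langle L_i:i<\kappa\rangle$ in $\Kl$ with $B\leq L_0$. By local character, $\p|L$ does not fork over some $L_i$. Automorphisms over $B$ fix $\p$, so after applying one we may assume $L_i\leq M_0$. After applying another, over $L_i$, we may also assume $N\leq L$. Now restrict to $N$ and enlarge the base to $M_0$.

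\emph{Step 2: Hypothesis \ref{cont} holds.}
Given $\langle M_i:i<\delta\rangle$, $\p$ and $c$ as there, interpolate $L_i\in\Kl$ with $M_i\leu L_i\leu M_{i+1}$. The types $\gtp(c/M_{<\delta})$ and $\p|M_{<\delta}$ agree on each $L_i$. By Step 1, these restrictions do not fork over $L_0$. So the types are equal by universal locality.

\emph{Step 3: elements settle.}
Let $\mu=\max(\kappa,\mu_0)$. Let $\langle A_i:i<\alpha\rangle$ be a universal chain of $(\lambda,\mu)$-limit models with $\cf(\alpha)\geq\kappa$, and let $c\in\C$. By local character, $\gtp(c/A_{<\alpha})$ does not fork over some $A_r$. We show that $c$ settles at $r+1$.

Condition (S2) is universal locality for the chain $\langle A_i:r\leq i<\gamma\rangle$. For (S1), let $i>r$, let $\p$ be based on $A_i$, and let $a\in A_{i+1}$ realise $\p|A_i$. Corollary \ref{inside} gives $a'\in A_{i+1}$ realising $\p|A_ic$. Pointwise non-splitting for $A_r\leu A_i\leq A_{i+1}$ gives $ca\equiv_{A_i}ca'$. Hence $a\models\p|A_ic$.

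By Proposition \ref{array}, for each regular $\theta\in[\kappa,\lambda]$ some model is both a $(\lambda,\theta)$-limit and a $(\lambda,\mu)$-limit over $M$. Both conclusions now follow from Fact \ref{basic}(2).
\end{proof}

\section{Applications}\label{apps}

\subsection{Splitting-like relations}

\begin{lemma}\label{compare}
An independence relation on $\Kl$ with weak uniqueness and weak extension has pointwise non-splitting. If it also has $(\geq\kappa)$-local character, then $\kappa\geq\kappa^*$.
\end{lemma}

\begin{proof}
Let $M_0\leu M\leq N$ be in $\Kl$, and let $p\in\gS(N)$ not fork over $M_0$. If $M_0$ has a maximal extension, then $M=N$ is maximal and the conclusions below are trivial. So we may work in $\C$.

Given $g\in\Aut(\C/M)$, closing under $g^{\pm1}$ along a universal chain of length $\kappa$ gives $N'\geq N$ in $\Kl$ with $g[N']=N'$. Extend $p$ to $q\in\gS(N')$ not forking over $M_0$. Weak uniqueness gives $g(q)=q$. So $p$ and $g(p)$ have a common realisation $d$.

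This shows that $p$ does not split over $M$. Together with interpolation, that gives the second assertion. If $a,a'\in N$ and $g(a)=a'$, then for $c$ realising $p$ we have
\[(c,a)\equiv_M(g^{-1}(d),a)\equiv_M(d,a')\equiv_M(c,a'),\]
which gives the first.
\end{proof}

\begin{corollary}
The main theorem of \cite{Be} is a special case of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Restrict the relation of \cite{Be} to $\Kl$. It has pointwise non-splitting by Lemma \ref{compare}, and universal locality by universal continuity*. (The ``weak existence'' in the statement of that theorem is weak extension.)
\end{proof}

\subsection{The exact threshold when types are local}

Say that \emph{types are local} if every type over the union of a universal chain of limit length $<\lambda^+$ is determined by its restrictions to the members of the chain. This implies Hypothesis \ref{cont}.

\begin{definition}
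A \emph{dependence chain} of length $\theta$ consists of an element $c$, a universal chain $\langle A_i:i<\theta\rangle$, global types $\p_i$ based on $A_i$, and elements $a_i\in A_{i+1}$ that realise $\p_i|A_i$ but not $\p_i|A_ic$. Let $\kappa_1$ be the least regular cardinal that is not the length of a dependence chain.
\end{definition}

\begin{theorem}\label{threshold}
Suppose $\K_\lambda$ has JEP and NMM, and types are local. Then $\kappa_1\leq\kappa^*\leq\lambda$, and the following hold for regular $\theta<\theta'\leq\lambda$.
\begin{enumerate}
\item $\theta\geq\kappa_1$ if and only if there is a $(\theta,\mu)$-array for some regular $\mu\in(\theta,\lambda]$.
\item If $\theta\geq\kappa_1$, then $(\lambda,\theta)$-limit and $(\lambda,\theta')$-limit models over the same base are isomorphic over it.
\item Suppose also that whenever $A$ is a model, $a\equiv_Aa'$ and $ca\not\equiv_Aca'$, there is a countable $X\subseteq A$ with $ca\not\equiv_Xca'$. If $\theta<\kappa_1$, then no $(\lambda,\theta)$-limit model is a $(\lambda,\theta')$-limit model.
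\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lc} gives $\kappa^*\leq\mu_0$. On a universal chain of length $\kappa^*$, any $c$ realises a global type based on some $A_k$. Lemma \ref{sym} then shows that the chain is not a dependence chain. So $\kappa_1\leq\kappa^*$.

Let $\theta\geq\kappa_1$, and consider a universal chain whose length has cofinality $\theta$. If (S1) failed for some $c$ at cofinally many levels, we could extract a dependence chain of length $\kappa_1$. Condition (S2) holds by locality. So Proposition \ref{array} applies for every regular $\mu\in[\mu_0,\lambda]$. This gives the forward direction of (1). Applied to both $\theta$ and $\theta'$, it gives (2).

For the rest, let $\theta<\kappa_1$ and fix a dependence chain of length $\theta$.

Suppose there is a $(\theta,\mu)$-array in $\C$ with $\mu>\theta$. We choose automorphisms $g_i$ and ordinals $j_i<\mu$, with later $g$'s agreeing with $g_i$ on $A_i$, such that
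\[g_i[A_i]\leq M^{j_i}_{2i+1}\qquad\text{and}\qquad g_{i+1}(a_i)\models(g_i\p_i)|C_{2i+1}.\]
To start, move $A_0$ into $M^0_1$. At a successor, find a realisation of $(g_i\p_i)|C_{2i+1}$ in some $M^j_{2i+2}$ with $j\geq j_i$. Move $g_i(a_i)$ to it over $g_i[A_i]$, and then move the image of $A_{i+1}$ into $M^j_{2i+3}$ over $M^j_{2i+2}$. At a limit $\gamma$, let $j=\sup_{i<\gamma}j_i<\mu$. Extend the union of the maps, and move the image of $A_\gamma$ into $M^j_{\gamma+1}$ over $M^j_\gamma$.

Let $g$ be an automorphism extending all the $g_i\rest A_i$. Then $g[A_{<\theta}]\leq R^j$ for some $j<\mu$. Choose $c'\in R^{j+1}$ with $c'\equiv_{R^j}g(c)$, and $k$ with $c'\in C_{2k+1}$. The element $g(a_k)$ realises $g\p_k$ over $g[A_k]c'$, and hence over $g[A_k]g(c)$. This contradicts the choice of $a_k$, and proves (1).

For (3) we use a saturation argument, as in \cite[\S4]{BM}. By Corollary \ref{inside}, choose $a_i'\in A_{i+1}$ realising $\p_i|A_ic$. Then $ca_i\not\equiv_{X_i}ca_i'$ for some countable $X_i\subseteq A_i$. The set $X=\bigcup_i(X_i\cup\{a_i,a_i'\})$ has size at most $\theta$. If $A_{<\theta}$ were a $(\lambda,\theta')$-limit model, it would contain some $c'\equiv_Xc$, say $c'\in A_k$. Since $a_k\equiv_{A_k}a_k'$, we would have
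\[ca_k\equiv_{X_k}c'a_k\equiv_{X_k}c'a'_k\equiv_{X_k}ca'_k,\]
a contradiction. By Fact \ref{basic}(2), every $(\lambda,\theta)$-limit model is isomorphic to $A_{<\theta}$.
\end{proof}

\subsection{Below the local character of splitting}\label{exsec}

\begin{theorem}\label{example}
Let $\chi$ be infinite and $\lambda^\chi=\lambda$. There is an AEC $\K$ with $\LS(\K)=\lambda$, stable and categorical in $\lambda$, with AP, JEP and NMM in $\K_\lambda$, in which types are local and the following hold.
\begin{enumerate}
\item The hypotheses of Theorem \ref{main} hold with $\kappa=\aleph_0$. So all limit models over a given base are isomorphic over it.
\item $\kappa^*=\chi^+$. So the hypotheses of \cite{Be} fail for every $\kappa\leq\chi$.
\item There is an independence relation on $\K_\lambda$ with uniqueness, extension, universal continuity and non-forking amalgamation in the sense of \cite{BM}. It has local character at a regular $\theta\leq\lambda$ exactly when $\theta>\chi$.
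\end{enumerate}
\end{theorem}

The idea is that a model $M$ assigns a parity to each pair $(e,b)$ with $e\in M$ and $b\notin M$. The parity is part of the type of $b$ over $M$, so it causes splitting. But it depends on $\lambda$ many elements of $M$, and no single element detects it.

All vector spaces are over $\mathbb F_2$. For a set $P$, let $V(P)$ be the space with basis $P$, and write $v(b)$ for the coefficient of $b$ in $v$. Let $\Omega=\lambda\times\omega$, and let $y_\alpha\in\mathbb F_2^\Omega$ be the indicator function of $\{\alpha\}\times\omega$. Let $\Gamma$ be the span of the $y_\alpha$ and the finitely supported functions. The $y_\alpha$ are independent modulo finite support. So there is a linear map $\pi:\Gamma\to\mathbb F_2$ that vanishes on finitely supported functions and has $\pi(y_\alpha)=1$ for all $\alpha$. Put $H=\ker\pi$.

\begin{definition}
A \emph{cover} is the disjoint union of the following sets.
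\begin{itemize}
\item A set $P$ of \emph{points} and sets $E_\xi$ for $\xi<\chi$, each of size $\lambda$. We put $E=\bigcup_\xi E_\xi$.
\item For $e\in E$ and $w\in\Omega$, a set $F(e,w)$ with a regular action of $V(P)$.
\item For $e\in E$ and $b\in P$, a set $Z(e,b)$ with a regular action of $H$.
\end{itemize}
It carries a pairing $\langle x,z\rangle\in\mathbb F_2$, for $x\in F(e,w)$ and $z\in Z(e,b)$, satisfying
\[\langle x+v,z+h\rangle=\langle x,z\rangle+v(b)+h(w).\]
The vocabulary has predicates for $P$, for each $E_\xi$, for each $\bigcup_eF(e,w)$ and for the pairing. It also has the projections to $E$ and $P$, the function $(x,b)\mapsto x+b$, and the functions $z\mapsto z+h$ for $h\in H$. Where a function is undefined, it returns its first argument.
\end{definition}

A \emph{section} over $e$ is an element $s\in\prod_wF(e,w)$. For $z\in Z(e,b)$, let $\langle s,z\rangle\in\mathbb F_2^\Omega$ be the function $w\mapsto\langle s(w),z\rangle$. Call $s$ \emph{admissible} if all these functions lie in $\Gamma$. Let $K_\lambda$ be the class of covers having an admissible section over each $e$.

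Let $M$ be a substructure of $N$, both in $K_\lambda$. Suppose $e\in E^M$, $b\in P^N\setminus M$ and $z\in Z(e,b)$. The function $\langle s,z\rangle$ is the same for all sections $s$ over $e$ in $M$, since their values differ by elements of $V(P^M)$. Call it $\langle M,z\rangle$. A \emph{transversal} is a subset of $E$ meeting each $E_\xi$ in at most one element. Define $M\leq N$ if all the functions $\langle M,z\rangle$ lie in $\Gamma$ and, for each $b\in P^N\setminus M$, the set
\[\tau_M(b)=\{e\in E^M:\pi(\langle M,z\rangle)=1\text{ for }z\in Z(e,b)\}\]
is a transversal.

If $M\subseteq M'$ and $b\notin M'$, then $\langle M,z\rangle=\langle M',z\rangle$ for $e\in M$, so $\tau_M(b)=\tau_{M'}(b)\cap M$. Transitivity and coherence follow. An admissible section stays admissible in every $\leq$-extension, and an increasing union of transversals is a transversal. This gives both chain axioms for chains of length $<\lambda^+$. By \cite[II.1.23]{Sh09}, $(K_\lambda,\leq)$ is therefore the class of models of size $\lambda$ of an AEC $\K$ with $\LS(\K)=\lambda$.

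\begin{lemma}\label{construct}
Let $M\in K_\lambda$. Let $P'$ and $E'_\xi$, $\xi<\chi$, be disjoint new sets of size at most $\lambda$. For each $b\in P'$, let $\tau(b)\subseteq E^M$ be a transversal. Then there is $N\geq M$ with $P^N=P^M\cup P'$, $E_\xi^N=E_\xi^M\cup E'_\xi$, and $\tau_M(b)=\tau(b)$ for $b\in P'$.
\end{lemma}

\begin{proof}
For $e\in M$, let $F^N(e,w)=F^M(e,w)\times V(P')$, identifying $x$ with $(x,0)$. For new $e$, let $F^N(e,w)$ be a copy of $V(P^N)$. Let each new $Z(e,b)$ be a copy of $H$. Define the pairing by
\[
\begin{aligned}
\langle(x,v),z\rangle&=\langle x,z\rangle&&\text{if }e,b\in M,\\
\langle(x,v),h\rangle&=v(b)+h(w)+\varepsilon y_0(w)&&\text{if }e\in M,\ b\in P',\\
\langle v,h\rangle&=v(b)+h(w)&&\text{if }e\notin M,
\end{aligned}
\]
where $\varepsilon=1$ exactly when $e\in\tau(b)$. The admissible sections of $M$ remain admissible, and so are the zero sections over new $e$. The remaining assertions can be read off the formulas.
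\end{proof}

Call $N\geq M$ \emph{rich over $M$} if each $E_\xi^N\setminus M$ has size $\lambda$ and each transversal in $M$ equals $\tau_M(b)$ for $\lambda$ many $b\in P^N\setminus M$. There are at most $\lambda^\chi=\lambda$ transversals. So by Lemma \ref{construct}, every extension of $M$ lies below one that is rich over $M$.

For $M\leq N$ and $c\in N$, we define a finite \emph{support} $\supp_M(c)\subseteq(P^N\cup E^N)\setminus M$ and a \emph{profile} over $M$. The profile records which case below applies, together with the listed data.
\begin{enumerate}
\item[(a)] $c\in M$. The support is empty and the datum is $c$.
\item[(b)] $c\in P\setminus M$. The support is $\{c\}$ and the datum is $\tau_M(c)$.
\item[(c)] $c\in E_\xi\setminus M$. The support is $\{c\}$ and the datum is $\xi$.
\item[(d)] $c\in F(e,w)$ with $e\in E_\xi\setminus M$. The support is $\{e\}$ and the data are $\xi,w$.
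\item[(e)] $c\in F(e,w)\setminus M$ with $e\in M$. Write $c=x+b_1+\dots+b_n$, with $x\in M$ and the $b_l$ distinct points outside $M$; this expression is unique. The support is $\{b_1,\dots,b_n\}$. The data are $x$ and the multiset of the $\tau_M(b_l)$.
\item[(f)] $c\in Z(e,b)\setminus M$. The support is $\{e,b\}\setminus M$. The data are the profiles of $e$ and $b$ and, if $e\in M$, the function $\langle M,c\rangle$.
\end{enumerate}
Profiles are preserved by $\K$-embeddings over $M$.

\begin{lemma}\label{iso}
Let $N,N'$ be rich over $M$. Suppose $c_1,c_2\in N$ have disjoint supports, as do $c_1',c_2'\in N'$, and $c_l$ and $c_l'$ have the same profile for $l=1,2$. Then there is $f:N\cong_MN'$ with $f(c_l)=c'_l$ for $l=1,2$.
\end{lemma}

\begin{proof}
By richness, choose a bijection $f:P^N\cup E^N\to P^{N'}\cup E^{N'}$ that is the identity on $M$, preserves $P$, each $E_\xi$ and $\tau_M$, and matches the supports as the profiles prescribe.

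Next we choose a section $s_e$ for each $e\in E^N$. If $e\in M$, take it in $M$. If $e\notin M$, start with an admissible section $s$. Assign distinct ordinals $\alpha_b<\lambda$ to the points $b\in P^N$ for which $\pi(\langle s,z\rangle)=1$ on $Z(e,b)$. Add $b$ to $s(\alpha_b,n)$ for every $n<\omega$. This adds $y_{\alpha_b}$ to $\langle s,z\rangle$ for $z\in Z(e,b)$ and affects no other point. So now $\langle s,z\rangle\in H$ for every $z$ over $e$.

At most one $c_l$ lies over this $e$, as the supports are disjoint. If $c_l\in F(e,w)$, replace $s(w)$ by $c_l$. If $c_l\in Z(e,b)$, put $h=\langle s,c_l\rangle$ and replace each $s(w)$ by $s(w)+h(w)b$, so that $\langle s,c_l\rangle$ becomes $0$. Both changes keep every $\langle s,z\rangle$ in $H$. Let $s_e$ be the resulting section.

For $e,b$ not both in $M$, let $z_{e,b}$ be the unique $z\in Z(e,b)$ with $\langle s_e,z\rangle\in\{0,y_0\}$. The value is $y_0$ exactly when $e\in\tau_M(b)$. Choose $s'_e$ and $z'_{e,b}$ in $N'$ in the same way, with $s'_e=s_e$ for $e\in M$. Extend $f$ linearly to $V(P^N)$, let it be the identity on $Z(e,b)$ for $e,b\in M$, and put
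\[f(s_e(w)+v)=s'_{f(e)}(w)+f(v),\qquad f(z_{e,b}+h)=z'_{f(e),f(b)}+h.\]
This bijection fixes $M$ and respects the actions. It preserves the pairing between the chosen base elements, and hence everywhere.

Finally, $f(c_l)=c_l'$. In case (d), and in case (f) with $e\notin M$, both are chosen base elements. In case (f) with $e\in M$, the function $\langle M,c_l\rangle$ determines the $h$ with $c_l=z_{e,b}+h$. The other cases follow from the matching of supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemmas \ref{construct} and \ref{iso}, rich extensions exist and are universal. This gives AP, NMM and stability. Two elements have the same type over $M$ exactly when they have the same profile. The proofs of both lemmas also work with $M$ empty, provided the new sets have size $\lambda$. So $K_\lambda$ is non-empty and categorical, and it has JEP. Every universal extension is rich, since it contains a rich one. (So the uniqueness of limit models in this class can also be seen directly.)

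Say that $\gtp(c/M)$ \emph{does not fork} over $M_0\leq M$ if all elements of $M$ occurring in its profile lie in $M_0$, apart from those occurring only inside the transversals. Inspecting (a)--(f) shows:
\begin{quote}
$(\dagger)$ If $\gtp(c/M)$ does not fork over $M_0$ and $M_0\leq M_1\leq M$, then $\supp_{M_1}(c)=\supp_M(c)$. The profile over $M_1$ is obtained from the profile over $M$ by intersecting each transversal with $M_1$.
\end{quote}
So this is an independence relation. Only finitely many elements must lie in $M_0$, so it has $(\geq\aleph_0)$-local character.

\emph{Locality.} Let $p,q$ be types over the union of a chain $\langle M_i\rangle$ with the same restrictions. Choose $i$ such that neither forks over $M_i$. Choose $j\geq i$ such that distinct transversals in the two profiles have distinct intersections with $M_j$. By $(\dagger)$, the equality $p\rest M_j=q\rest M_j$ implies that the profiles are equal. So types are local, and in particular universal locality holds.

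\emph{Pointwise non-splitting.} Let $M_0\leq M\leq N$, let $\gtp(c/N)$ not fork over $M_0$, and let $a,a'\in N$ have the same type over $M$. The supports of $a$ and $a'$ over $M$ lie in $N$. By $(\dagger)$, $\supp_M(c)$ is disjoint from $N$. In an extension rich over $M$, Lemma \ref{iso} gives an automorphism over $M$ sending $(c,a)$ to $(c,a')$. This proves (1).

\emph{Splitting.} Let $M$ be the union of a universal chain $\langle M_i:i<\theta\rangle$, with $\theta$ regular. If $\theta>\chi$, all elements occurring in the profile of a given $p\in\gS(M)$ lie in one $M_i$. By $(\dagger)$, the restrictions of $p$ to models above $M_i$ all have this same profile. So $p$ does not split over $M_i$.

If $\theta\leq\chi$, pick $e_i\in E_i^{M_{i+1}}\setminus M_i$ for $i<\theta$. Let $p$ be the type of a point $b$ with $\tau_M(b)=\{e_i:i<\theta\}$. By Lemma \ref{iso}, some automorphism of $M$ over $M_i$ moves $e_i$, and therefore moves $p$. So $p$ splits over every $M_i$. With Lemma \ref{compare}, this proves (2).

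For (3), use the stronger relation requiring \emph{all} elements of $M$ in the profile to lie in $M_0$. By $(\dagger)$, the profile over $M$ is then the same as the profile over $M_0$. This gives monotonicity and uniqueness. Extension holds because every profile over $M_0$ also occurs over $M$, in a rich extension. Universal continuity follows from $(\dagger)$ and the local character of the first relation. The two preceding paragraphs show that local character holds exactly at regular $\theta>\chi$.

It remains to check non-forking amalgamation. Given extensions $M_1,M_2$ of $M$, embed them over $M$ in rich extensions $N_1,N_2$ built by Lemma \ref{construct} from disjoint data. Let $N$ be built from the union of the data. The formulas in that lemma give $N_1,N_2\leq N$ and $N_1\cap N_2=M$. They also give $\tau_{N_l}(b)=\tau_M(b)$ for each point $b\in N_{3-l}\setminus M$. So every element of $N_{3-l}$ has the same profile over $N_l$ as over $M$, as required.
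\end{proof}

\begin{thebibliography}{GVV}

\bibitem[Be]{Be} J. Beard, \emph{Long limit models are isomorphic assuming a splitting-like relation}, arXiv:2511.18665.

\bibitem[BM]{BM} J. Beard and M. Mazari-Armida, \emph{On the spectrum of limit models}, arXiv:2503.11605.

\bibitem[BV]{BV} W. Boney and M. VanDieren, \emph{Limit models in strictly stable abstract elementary classes}, arXiv:1508.04717.

\bibitem[GV]{GV} R. Grossberg and M. VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. 6 (2006).

\bibitem[GVV]{GVV} R. Grossberg, M. VanDieren and A. Villaveces, \emph{Uniqueness of limit models in classes with amalgamation}, Math. Log. Q. 62 (2016).

\bibitem[HS]{HS} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990).

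\bibitem[Sh99]{Sh99} S. Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic 98 (1999).

\bibitem[Sh09]{Sh09} S. Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem[SV]{SV} S. Shelah and A. Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic 97 (1999).

\bibitem[Va]{Va} M. VanDieren, \emph{Superstability and symmetry}, Ann. Pure Appl. Logic 167 (2016).

\bibitem[VV]{VV} M. VanDieren and S. Vasey, \emph{Symmetry in abstract elementary classes with amalgamation}, arXiv:1508.03252.

\end{thebibliography}

\end{document}
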